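\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\baselinestretch}{1.2}
\newcommand{\G}{\mathbb{G}}
\newcommand{\comps}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\tensor}{\otimes}
\newcommand{\cstar}{{C^\ast}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Hilbert}{\mathfrak{H}}
\newcommand{\Cz}{\mathcal{C}_0}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newenvironment{alphitems}{\begin{enumerate}[\rm (a)]}{\end{enumerate}}

\title{Compact and discrete quantum groups, second duals, \\ and positivity}
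\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to V.\ Runde, a locally compact quantum group $\G$ is compact precisely when $L^1(\G)$ is an ideal in its second dual, and discrete precisely when $\Cz(\G)$ is an ideal in its second dual. We give short proofs of both theorems in full generality. The first follows directly from the invariance of the Haar weights and the Hahn--Banach theorem. The second follows from a Perron--Frobenius argument. This argument replaces an assertion on uniqueness of $\cstar$-norms in the original proof, to which we give a counterexample.
\end{abstract}

{\small
\noindent\textit{Keywords}: locally compact quantum group; second dual; Haar weight; self-dual cone; Perron--Frobenius theorem.

\noindent 2020 \textit{Mathematics Subject Classification}: Primary 46L67; Secondary 22D35, 43A20, 46H10, 46L10, 47B65.
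}

\section*{Introduction}

Topological properties of a locally compact group $G$ can often be read off from the position of an associated Banach algebra in its second dual. The group algebra $L^1(G)$ is an ideal there exactly for compact $G$ (\cite{Wat}). For the Fourier algebra $A(G)$ (\cite{Lau}), and also for $\Cz(G)$, this happens exactly for discrete $G$.

In \cite{Run}, V.\ Runde carried these statements over to the locally compact quantum groups of J.\ Kustermans and S.\ Vaes (\cite{KV1} and \cite{KV2}). The ideal property of $L^1(\G)$ characterizes compactness (\cite[Theorem 3.8]{Run}), and that of $\Cz(\G)$ characterizes discreteness (\cite[Theorem 4.4]{Run}). Related characterizations, in terms of module maps, were later obtained by M.\ Ramezanpour and H.\ R.\ E.\ Vishki (\cite{RV}) and by Z.\ Hu, M.\ Neufang, and Z.-J.\ Ruan (\cite{HNR}); the latter authors recover a result of \cite{Run} from their general Banach algebraic theory. The theorem on discreteness is applied in \cite{DKSS} and \cite{Kal}. For duals of groups, it is close to L.\ Baggett's theorem on groups with discrete dual space (\cite{Bag}; see also \cite{Nad}). Our purpose is to give simpler proofs of both of Runde's theorems.

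The proof of the first theorem in \cite{Run} uses the regular representation and the antipode in one direction. In the other, it adapts the construction of the Haar state from \cite{MvD}. Neither is needed. If $\G$ is compact, then multiplying by a state preserves the property of being dominated by the Haar state, and this property implies normality. If $\G$ is not compact, then some functional vanishes on the integrable elements but not at $1$, and its product with a normal state does the same. Testing against functionals that live at infinity is a familiar device in abstract harmonic analysis. By applying it to the integrable elements rather than to $\Cz(\G)$, we obtain a proof that uses nothing about quantum groups except their definition.

For the second theorem, the difficult part is to deduce discreteness. The route in \cite{Run} leads through the structure theory of $\cstar$-algebras of compact operators, a criterion of B.\ A.\ Barnes for uniqueness of $\cstar$-norms, the universal $\cstar$-algebra of $\G$, and co-amenability. One of its steps, \cite[Proposition 4.3]{Run}, is false as stated (see Section \ref{discrete}; we refer throughout to the arXiv version), and we know of no other proof for general $\G$. We use none of these tools. Instead, we consider the projections in $\Cz(\G)$ that preserve the natural cone of $L^\infty(\hat\G)$ and show that a minimal non-zero one has rank one. Its range yields the Haar state of $\hat\G$.

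The model for this argument is the folklore proof that the norm of a symmetric, irreducible random walk on an infinite group is not an $\ell^2$-eigenvalue. Perron--Frobenius arguments for non-commutative cones go back to L.\ Gross (\cite{Gro}) and W.\ G.\ Faris (\cite{Far}). The cone preserving operators we use are KMS-implementations of convolution operators, which were studied by A.\ Skalski and A.\ Viselter (\cite[Section 2]{SV}). We prove what we need of both. For the easy half of the second theorem, we keep Runde's factorization through a Hilbert space and only shorten its verification.

\section{Hopf--von Neumann algebras and second duals}

We first fix our terminology, which is that of \cite{Run}.

Let $(\M,\Gamma)$ be a \emph{Hopf--von Neumann algebra}, so that $\M$ is a von Neumann algebra and $\Gamma\colon \M \to \M\bar\tensor\M$ is a co-associative, normal, unital $^\ast$-homomorphism. The predual $\M_\ast$ is a Banach algebra under $f \ast g := (f\tensor g)\circ\Gamma$. For $f \in \M_\ast$ and $m \in \M_\ast^{\ast\ast} = \M^\ast$, both Arens products are given by
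\[
  (f\ast m)(x) = m((f\tensor\id)(\Gamma x)), \qquad
  (m\ast f)(x) = m((\id\tensor f)(\Gamma x)) \qquad (x\in\M).
\]
Thus $\M_\ast$ is an ideal in its second dual if and only if all these functionals are normal.

\begin{definition}\label{leftcompact}
We say that $(\M,\Gamma)$ is \emph{left compact} if $\M$ has a normal state $h$ such that $f\ast h = f(1)h$ for all $f\in\M_\ast$ or, equivalently,
\[
  (\id\tensor h)(\Gamma x) = h(x)1 \qquad (x\in\M).
\]
\end{definition}

\section{Locally compact quantum groups}\label{background}

For a normal, semifinite, faithful weight $\phi$ on $\M$, let
\[
  \mathcal{M}_\phi^+ := \{x\in\M^+ : \phi(x)<\infty\}
  \qquad\text{and}\qquad
  \mathcal{N}_\phi := \{x\in\M : \phi(x^\ast x)<\infty\}.
\]
Then $\mathcal{N}_\phi$ is a left ideal containing $\mathcal{M}_\phi^+$, and the span of $\mathcal{M}_\phi^+$ is $w^\ast$-dense in $\M$.

\begin{definition}\label{lcqg}
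A Hopf--von Neumann algebra $\G = (\M,\Gamma)$ is a \emph{locally compact quantum group} if it carries normal, semifinite, faithful weights $\phi$ and $\psi$ such that, for all positive $f\in\M_\ast$,
\begin{align*}
  \phi((f\tensor\id)(\Gamma x)) &= f(1)\phi(x) \qquad (x\in\mathcal{M}_\phi^+), \\
  \psi((\id\tensor f)(\Gamma x)) &= f(1)\psi(x) \qquad (x\in\mathcal{M}_\psi^+).
\end{align*}
We write $L^\infty(\G) := \M$ and $L^1(\G) := \M_\ast$, and we call $\G$ \emph{compact} if it is left compact.
\end{definition}

The rest of this section is needed only in Section \ref{discrete}.

Let $\Lambda\colon\mathcal{N}_\phi\to L^2(\G)$ be the GNS-map of $\phi$, and let $\nabla$ and $J$ be the modular operator and conjugation. We write $\omega_{\xi,\eta}(x) := \langle x\xi,\eta\rangle$; every element of $L^1(\G)$ has this form. The multiplicative unitary $W$ is defined by
\[
  W^\ast(\Lambda(x)\tensor\Lambda(y)) = (\Lambda\tensor\Lambda)((\Gamma y)(x\tensor 1)) \qquad (x,y\in\mathcal{N}_\phi),
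\]
and $\lambda(f) := (f\tensor\id)(W)$ defines a contractive representation of $L^1(\G)$ on $L^2(\G)$. The norm closure and the $w^\ast$-closure of its range are the $\cstar$-algebra $\Cz(\hat\G)$ and the von Neumann algebra $L^\infty(\hat\G)$ of the dual quantum group $\hat\G$. The dual of $\hat\G$ is $\G$, and $\G$ is called \emph{discrete} if $\hat\G$ is compact.

We use the following standard facts, which hold for every $\G$. For (a), (b), and (c), see \cite[Section 8]{KV1} and \cite[Sections 1 and 2]{KV2}; for (d), see \cite[Proposition 2.5]{VvD}.
\begin{alphitems}
\item $W$ lies in $L^\infty(\G)\bar\tensor L^\infty(\hat\G)$, and $\Gamma x = W^\ast(1\tensor x)W$ for $x \in L^\infty(\G)$. For positive $f\in L^1(\G)$ and $x\in\mathcal{N}_\phi$, we have $\lambda(f)^\ast\Lambda(x) = \Lambda((f\tensor\id)(\Gamma x))$.
\item The modular conjugation $\hat J$ of the dual Haar weight acts on $L^2(\G)$, and $\hat J L^\infty(\hat\G)\hat J = L^\infty(\hat\G)'$.
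\item For $a\in\Cz(\hat\G)$, the map $t\mapsto\nabla^{it}a\nabla^{-it}$ is norm continuous from $\reals$ into $\Cz(\hat\G)$. (This is the scaling group of $\hat\G$.)
\item The products $xy$ with $x\in L^\infty(\G)$ and $y\in L^\infty(\hat\G)$ span a $w^\ast$-dense subspace of $\mathcal{B}(L^2(\G))$.
\end{alphitems}

Finally, we recall the natural cone (\cite{Haa} and \cite[Section IX.1]{Tak}). A cone $P$ in a Hilbert space $\Hilbert$ is \emph{self-dual} if
\[
  P = \{\xi\in\Hilbert : \text{$\langle\xi,\eta\rangle\geq 0$ for all $\eta\in P$}\}.
\]
In this case, $P$ spans $\Hilbert$, and each vector in $P-P$ is the difference of two orthogonal vectors in $P$. The cone $K := \overline{\Lambda(\mathcal{M}_\phi^+)}$ lies in the domain of $\nabla^{1/2}$ and is invariant under $\nabla^{it}$ for $t\in\reals$. The \emph{natural cone}
\[
  P := \overline{\nabla^{1/4}K} \subset L^2(\G)
\]
is self-dual, fixed pointwise by $J$, and invariant under $xJxJ$ for $x\in L^\infty(\G)$. It follows that
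\begin{equation}\label{orth}
  \xi,\eta\in P,\ \langle\xi,\eta\rangle = 0
  \quad\Longrightarrow\quad
  \langle x\xi,\eta\rangle = 0 \qquad (x\in L^\infty(\G)).
\end{equation}
Indeed, the polynomial $t\mapsto\langle(1+tx)J(1+tx)J\xi,\eta\rangle$ is non-negative on $\reals$ and vanishes at $0$. Hence its derivative there, $2\operatorname{Re}\langle x\xi,\eta\rangle$, is zero, and the same applies to $ix$.

\section{Compact quantum groups}

Our only preparation is a well known lemma. We prove it to make clear that this section depends on Definition \ref{lcqg} alone.

\begin{lemma}\label{haar}
Let $\G$ be compact, and let $h$ be as in Definition \ref{leftcompact}. Then $\phi$ and $\psi$ are scalar multiples of $h$. In particular, $h$ is faithful, and $(h\tensor\id)(\Gamma x) = h(x)1$ for $x\in L^\infty(\G)$.
\end{lemma}

\begin{proof}
For $x\in\mathcal{M}_\psi^+$, we have $\psi(x) = \psi((\id\tensor h)(\Gamma x)) = \psi(h(x)1)$. Taking $x\neq 0$ shows that $\psi(1)<\infty$, and thus $\psi = \psi(1)h$. The invariance of $\psi$ now reads $(h\tensor\id)(\Gamma x) = h(x)1$, so that the same argument applies to $\phi$.
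\end{proof}

This suffices for the first of Runde's theorems.

\begin{theorem}\label{thm1}
For a locally compact quantum group $\G$, these conditions are equivalent:
\begin{items}
\item $\G$ is compact;
\item $L^1(\G)$ is an ideal in $L^1(\G)^{\ast\ast}$.
\end{items}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Let $m$ be a state of $L^\infty(\G)$, and let $f\in L^1(\G)$ satisfy $0\leq f\leq h$. By Lemma \ref{haar},
\[
  0\leq f\ast m\leq h\ast m = h \qquad\text{and}\qquad 0\leq m\ast f\leq m\ast h = h,
\]
so that $f\ast m$ and $m\ast f$ are normal. The states span $L^\infty(\G)^\ast$, so it remains to see that such $f$ span a dense subspace of $L^1(\G)$. The GNS-vector $\Omega$ of $h$ is separating for $L^\infty(\G)$. Hence the vectors $\xi = y\Omega$ with $y\in L^\infty(\G)'$ are dense, and they satisfy $\omega_{\xi,\xi}\leq\|y\|^2h$. No non-zero element of $L^\infty(\G)$ is annihilated by all these $\omega_{\xi,\xi}$, which gives the density.

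(ii) $\Longrightarrow$ (i): Assume that $\phi(1)=\infty$. Then the left ideal $\mathcal{N}_\phi$ is proper, so that its norm closure does not contain $1$. Choose $m\in L^\infty(\G)^\ast$ vanishing on $\mathcal{N}_\phi$ with $m(1)=1$, and let $f$ be a normal state. By the invariance of $\phi$, the functional $f\ast m$ vanishes on $\mathcal{M}_\phi^+$. It is normal by (ii) and therefore zero. But $(f\ast m)(1)=1$. Hence $\phi(1)<\infty$, and $\phi/\phi(1)$ is a state as in Definition \ref{leftcompact}.
\end{proof}

\section{Discrete quantum groups}\label{discrete}

According to \cite[Proposition 4.3]{Run}, a Banach $^\ast$-algebra has only one $\cstar$-norm as soon as one of its $\cstar$-completions is an ideal in its second dual. We begin by showing that this is not so.

\begin{example}
Equip the functions in the disc algebra that vanish at $0$ with the involution $f^\ast(z) := \overline{f(\bar z)}$. By the identity theorem,
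\[
  \gamma_1(f) := \sup_{n\geq 2}|f(1/n)| \qquad\text{and}\qquad \gamma_2(f) := \sup_{-1\leq t\leq 1}|f(t)|
\]
are $\cstar$-norms, and they differ at the coordinate function. Yet the completion with respect to $\gamma_1$ is $c_0$, an ideal in $\ell^\infty$. The error lies in \cite[Lemma 4.2]{Run}, whose proof establishes the same inclusion of spectra twice.
\end{example}

Our substitute rests on Dini's theorem.

\begin{lemma}\label{dini}
Let $\A$ be a $\cstar$-algebra that is an ideal in $\A^{\ast\ast}$. Then every decreasing sequence $(a_n)_{n=1}^\infty$ of positive elements of $\A$ converges in norm.
\end{lemma}

\begin{proof}
Let $a$ be the infimum in $\A^{\ast\ast}$. Since $0\leq a\leq a_1$ and closed ideals are hereditary, $a$ lies in $\A$. The elements $a_n-a$ are thus continuous functions on the $w^\ast$-compact set $\{\mu\in\A^\ast : \mu\geq 0,\ \|\mu\|\leq 1\}$. They decrease to zero pointwise, and hence uniformly.
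\end{proof}

For a self-dual cone $P\subset\Hilbert$ and a $\cstar$-algebra $\A\subset\mathcal{B}(\Hilbert)$, set
\[
  \A_P := \{b\in\A : bP\subset P\}.
\]
This is a norm closed convex cone. It is closed under products and, by self-duality, under adjoints.

\begin{proposition}\label{PF}
Let $P$ be a self-dual cone in a Hilbert space $\Hilbert\neq\{0\}$, and let $\A\subset\mathcal{B}(\Hilbert)$ be a $\cstar$-algebra that is an ideal in $\A^{\ast\ast}$. Suppose that, for any non-zero $\xi,\eta\in P$, there is $b\in\A_P$ with $\langle b\xi,\eta\rangle>0$. Then $\A$ contains a projection of rank one.
\end{proposition}

\begin{proof}
Let $c\in\A_P$ be a non-zero positive operator. By Lemma \ref{dini}, the powers of $c/\|c\|$ converge in norm. Their limit $e_c$, the projection onto $\ker(c-\|c\|)$, is therefore non-zero and lies in $\A_P$. Taking $c=b^\ast b$ with $0 \neq b\in\A_P$, we see that $\A_P$ contains non-zero projections. Among them is a minimal one, $e$, because Lemma \ref{dini} rules out strictly decreasing sequences of projections.

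We claim that no two non-zero vectors $\xi,\eta\in P\cap e\Hilbert$ are orthogonal. Choose $b\in\A_P$ with $\langle b\xi,\eta\rangle>0$, and set $c := (e+be)^\ast(e+be)\in\A_P$. Then
\[
  \langle c\xi,\eta\rangle = \langle\xi+b\xi,\eta+b\eta\rangle\geq\langle b\xi,\eta\rangle>0.
\]
As $c=ece$, we have $e_c\leq e$, and so $e_c=e$. Thus $c\xi=\|c\|\xi$, which proves the claim.

The real subspace $E := e(P-P)$ of $P-P$ spans $e\Hilbert$ over $\comps$. Write $\zeta\in E$ as $\zeta_+-\zeta_-$ with orthogonal $\zeta_\pm\in P$. Then
\[
  \|\zeta_+\|^2 = \langle e\zeta,\zeta_+\rangle
  = \|e\zeta_+\|^2-\langle e\zeta_-,\zeta_+\rangle\leq\|e\zeta_+\|^2,
\]
so that $\zeta_+$, and with it $\zeta_-$, lies in $e\Hilbert$. By the claim, one of the two is zero. Hence $E\subset P\cup(-P)$. By the claim again, the real inner product space $E$ contains no two non-zero orthogonal vectors, so it is one-dimensional.
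\end{proof}

To apply this, we need enough operators that preserve the natural cone. For a group, the convolutions by non-negative functions will do. In general, these preserve $K$, and we conjugate them by $\nabla^{1/4}$ after the usual Gaussian smoothing.

\begin{lemma}\label{dense}
Let $\G$ be a locally compact quantum group, let $\A := \Cz(\hat\G)$, and let $P$ be the natural cone of $L^\infty(\G)$. Then the span of $\A_P$ is norm dense in $\A$.
\end{lemma}

\begin{proof}
Let $\mu\in\A^\ast$ vanish on $\A_P$. It is enough to show that $\mu(a)=0$ for $a=\lambda(f)^\ast$ with $f\in L^1(\G)$ positive. By (a) and the invariance of $\phi$, we have $aK\subset K$. By (c),
\[
  F_n(z) := \sqrt{\frac{n}{\pi}}\int_\reals e^{-n(t-z)^2}\,\nabla^{it}a\nabla^{-it}\,dt \qquad (z\in\comps)
\]
defines entire $\A$-valued functions with $F_n(0)\to a$ as $n\to\infty$. For $s\in\reals$ and $\xi\in K$, we have $F_n(s)\xi\in K$ and
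\[
  F_n(s+t)\nabla^{it}\xi = \nabla^{it}F_n(s)\xi \qquad (t\in\reals).
\]
Since $K$ lies in the domain of $\nabla^{1/2}$, both sides extend continuously to the strip $-\frac12\leq\operatorname{Im}t\leq 0$ and holomorphically to its interior. At $t=-i/4$, we obtain
\[
  F_n(s-i/4)\nabla^{1/4}\xi = \nabla^{1/4}F_n(s)\xi\in P,
\]
so that $F_n(s-i/4)\in\A_P$. The entire function $\mu\circ F_n$ thus vanishes on a line, and hence everywhere. Therefore $\mu(a)=\lim_n\mu(F_n(0))=0$.
\end{proof}

We are now ready for the second of Runde's theorems.

\begin{theorem}\label{thm2}
For a locally compact quantum group $\G$, these conditions are equivalent:
\begin{items}
\item $\G$ is discrete;
\item $\Cz(\G)$ is an ideal in $\Cz(\G)^{\ast\ast}$.
\end{items}
\end{theorem}

\begin{proof}
We exchange the roles of $\G$ and $\hat\G$. Then (i) says that $\G$ is compact, and (ii) says that $\A := \Cz(\hat\G)$ is an ideal in $\A^{\ast\ast}$.

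(i) $\Longrightarrow$ (ii): By Lemma \ref{haar}, the vector $\Omega := \Lambda(1)$ is defined. By its definition, $W$ fixes $\beta\tensor\Omega$ for each $\beta\in L^2(\G)$. For $f=\omega_{\alpha,\beta}\in L^1(\G)$ and $\xi\in L^2(\G)$, it follows that
\[
  (f\ast\omega_{\xi,\Omega})(x) = \langle(1\tensor x)W(\alpha\tensor\xi),\beta\tensor\Omega\rangle
  = \omega_{\lambda(f)\xi,\Omega}(x) \qquad (x\in L^\infty(\G)).
\]
Hence the bounded map $\Theta\colon L^2(\G)\to\A$, $\xi\mapsto\lambda(\omega_{\xi,\Omega})$, satisfies $a\Theta(\xi)=\Theta(a\xi)$ for $a\in\A$. Right multiplication by $\Theta(\xi)$ thus factors through a Hilbert space, so that its second adjoint takes values in $\A$; that is, $\A^{\ast\ast}\Theta(\xi)\subset\A$. Since $\Omega$ is separating, the functionals $\omega_{\xi,\Omega}$ are dense in $L^1(\G)$, and $\Theta$ has dense range. So $\A^{\ast\ast}\A\subset\A$, and taking adjoints yields (ii).

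(ii) $\Longrightarrow$ (i): Let $P$ be the natural cone of $L^\infty(\G)$. Suppose that $\xi,\eta\in P$ satisfy $\langle b\xi,\eta\rangle=0$ for all $b\in\A_P$. By (\ref{orth}), we have $\langle xb\xi,\eta\rangle=0$ for $x\in L^\infty(\G)$ and $b\in\A_P$. By Lemma \ref{dense}, this extends to all $b\in L^\infty(\hat\G)$, and (d) forces $\xi=0$ or $\eta=0$.

Proposition \ref{PF} therefore provides a projection of rank one in $\A$. Its range is invariant under $L^\infty(\hat\G)'$. Applying $\hat J$, we obtain from (b) a unit vector $\Omega$ such that $\comps\Omega$ is invariant under $L^\infty(\hat\G)$. By (a), there is then an isometry $u$ with $W(\zeta\tensor\Omega)=u\zeta\tensor\Omega$ for $\zeta\in L^2(\G)$, and
\[
  \langle(\Gamma x)(\zeta\tensor\Omega),\zeta\tensor\Omega\rangle
  = \langle u\zeta\tensor x\Omega,u\zeta\tensor\Omega\rangle
  = \|\zeta\|^2\langle x\Omega,\Omega\rangle \qquad (x\in L^\infty(\G)).
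\]
Thus $h := \omega_{\Omega,\Omega}$ is a state as in Definition \ref{leftcompact}, and $\G$ is compact.
\end{proof}

Together, Theorems \ref{thm1} and \ref{thm2} give \cite[Corollary 4.5]{Run}:

\begin{corollary}
For a locally compact quantum group $\G$, these conditions are equivalent:
\begin{items}
\item $\G$ is compact;
\item $L^1(\G)$ is an ideal in its second dual;
\item $\Cz(\hat\G)$ is an ideal in its second dual;
\item $\hat\G$ is discrete.
\end{items}
\end{corollary}

\end{document}
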